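\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oext}{\Omega^{\mathrm{ext}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\var}{var}

\title[Convergence rates for the method of fundamental solutions]{Sharp rates for the method of fundamental solutions\\ and lightning approximation on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
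We study how fast a harmonic function on a nonsmooth domain in $\R^3$ can be approximated in the energy norm by $N$ exterior sources. On every Lipschitz domain, we characterize the best algebraic rate for point sources with polynomially bounded coefficients. On a polyhedron with largest dihedral angle $\omega$, the optimal exponent for facewise smooth data is $\pi/\omega$. In the presence of an edge singularity, point sources converge only algebraically even if positions and coefficients are arbitrary. Hence, they cannot reproduce the root-exponential convergence of the planar lightning method. Sources spread over line segments, in contrast, reach the error $\exp(-bN^{1/4})$ on every Lipschitz polyhedron for piecewise analytic data. The upper bounds are obtained by using a functional \textsl{a~posteriori} error estimate to construct the sources.
\end{abstract}

\maketitle

\section{Introduction}

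Fix a bounded Lipschitz domain $\Omega\subset\R^3$ and write $\Gamma:=\partial\Omega$ and $\Oext:=\R^3\setminus\overline\Omega$. For $g\in H^{1/2}(\Gamma)$, let $u\in H^1(\Omega)$ solve
\begin{equation}\label{eq:dirichlet}
 \Delta u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma.
\end{equation}
With $G(x):=(4\pi|x|)^{-1}$, the method of fundamental solutions (MFS) approximates $u$ by
\begin{equation}\label{eq:mfs}
 u_N=\sum_{j=1}^N a_j\,G(\cdot-y_j)\qquad\text{with } a_j\in\R \text{ and } y_j\in\Oext .
\end{equation}
The method goes back to~\cite{KA} and needs neither a volume mesh nor singular quadrature; see the survey~\cite{FK}. Its basic theoretical question is where to put the sources $y_j$, and which accuracy the best placement gives.

Convergence rates are classical if $u$ continues harmonically across $\Gamma$; see, e.g.,~\cite{Bog,BB}. For planar domains with corners, Gopal and Trefethen~\cite{GT} built on Newman's theorem~\cite{New} and showed that poles clustered at the corners give the error $\exp(-b\sqrt N)$. This is the \emph{lightning method}; see also~\cite{HHT}. Their work leaves open whether there is an analogue on polyhedra, where singularities run along edges. In three dimensions, the closest result that we know is due to Ivanov and Petrushev~\cite{IP}, who prove direct estimates for~\eqref{eq:mfs} with free sources on the ball, in Hardy-space norms. Recent three-dimensional MFS solvers such as~\cite{CBM} are likewise set up for smooth surfaces. To our knowledge, neither the optimal rate on a polyhedron nor the possibility of lightning-type convergence there has been established.

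We answer both questions for the error $\norm{\nabla(u-u_N)}_{L^2(\Omega)}$. Call a sequence~\eqref{eq:mfs} \emph{moderate} if the sum of the energy norms of its $N$ terms grows at most polynomially in $N$, so that cancellation costs $O(\log N)$ digits.
\begin{enumerate}
\item[(a)] On every Lipschitz domain, the best exponent for moderate sequences is determined by the size of the derivatives of $u$ on Whitney cubes (Theorems~\ref{thm:direct} and~\ref{thm:inverse}). On a polyhedron with largest dihedral angle $\omega$, the optimal exponent for facewise smooth data is $\pi/\omega$. Every smaller exponent is attained with positions that do not depend on the data (Corollaries~\ref{cor:poly} and~\ref{cor:sharp}).
\item[(b)] If $u$ has an edge singularity, no choice of positions and coefficients in~\eqref{eq:mfs} converges faster than algebraically (Theorem~\ref{thm:nolightning}). The obstruction comes from the edges: for isolated singularities, point sources give $\exp(-bN^{1/3})$ (Corollary~\ref{cor:isolated}).
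\item[(c)] Exterior line sources with polynomial densities give $\exp(-bN^{1/4})$ on every Lipschitz polyhedron, for all piecewise analytic data (Theorem~\ref{thm:lines}).
\end{enumerate}
We do not claim that the algebraic exponent in~(b) or the powers $1/3$ and $1/4$ are optimal.

Our starting point is the functional \textsl{a~posteriori} error estimate of Freiszlinger, Pauly, Praetorius, and Schomburg~\cite{FPPS}; see also~\cite{KPPRS,BFPP} and, for the underlying orthogonality,~\cite{PS}. They exploit that a potential is exactly harmonic, however its density was obtained. Its error is therefore bounded by a flux mismatch and a lifting of the Dirichlet residual, both assembled from local problems in the domain and in a strip along $\Gamma$. We use this mechanism in the opposite direction. We first construct an auxiliary potential and an equilibrated flux in an exterior strip, and then read off the sources from them. Local Neumann problems account for the passage to finitely many sources.

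Several other known ideas enter. The construction in the strip is a three-dimensional counterpart of Dyn'kin's pseudoanalytic extension~\cite{Dyn}, and it reflects differential forms as in~\cite{HLZ}. Equivalent sources on spheres are taken from the fast multipole method~\cite{And}. The link between weighted derivatives of harmonic functions and nonlinear approximation is due to~\cite{DD}. The proof of~(b) adapts the Wronskian method and the complex Rolle theorem of~\cite{VP,Voo,KY}. The proof of~(c) uses anisotropic analytic regularity as in the $hp$-theory~\cite{CDN}, and line charges have long been used in engineering~\cite{SSW}.

\subsection*{Outline}
Section~\ref{sec:prelim} introduces the sources, the approximation classes, and edge singularities. Section~\ref{sec:upper} derives the functional upper bound from an error identity and applies it to point sources. The lower bounds follow in Section~\ref{sec:lower}. Section~\ref{sec:lines} treats line sources and ends with an example.

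\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\norm{\cdot}_U$ for the $L^2(U)$-norm, $n$ for exterior unit normals, and
\[
 d(x):=\dist(x,\R^3\setminus\Omega),\qquad \delta(y):=\dist(y,\Omega).
\]
For a ball $B$, the concentric ball with $t$ times its radius is $tB$. The constants $c,C$ and those hidden in $\lesssim$ and $\simeq$ may depend on $\Omega$, on $u$, and on fixed parameters such as rates. They never depend on $N$ or on the sources. Except in Section~\ref{sec:lines}, they may also depend on orders of differentiation. Maximum principles, Schauder estimates, and H\"older continuity up to the boundary are used as in~\cite{GiT}. In particular, every harmonic $v\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:interior}
 |\nabla^k v(x)|\lesssim d(x)^{-k-1/2}\,\norm{\nabla v}_{B(x,d(x)/2)}\qquad\text{for } x\in\Omega \text{ and } k\ge1.
\end{equation}

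\subsection{Potentials and sources}
Let $\dot H^1:=\{v\in L^6(\R^3):\nabla v\in L^2(\R^3)^3\}$. For $\xi\in L^2(\R^3)^3$, define $P\xi\in\dot H^1$ by letting $\nabla P\xi$ be the $L^2$-orthogonal projection of $\xi$ onto $\nabla\dot H^1$. Then $\Delta P\xi=\dv\xi$. If $\xi$ has compact support, then
\[
 P\xi(x)=\int_{\R^3}\nabla_yG(x-y)\cdot\xi(y)\,dy .
\]
Let $\MM_N$ be the set of all sums~\eqref{eq:mfs}. For such a sum, put
\[
 [u_N]:=\sum_{j=1}^N|a_j|\,\norm{\nabla G(\cdot-y_j)}_\Omega .
\]
A sequence $u_N\in\MM_N$ is \emph{moderate} if $[u_N]\lesssim N^\kappa$ for some $\kappa\ge0$. By the interior cone property,
\begin{equation}\label{eq:Gnorm}
 \norm{\nabla G(\cdot-y)}_\Omega\simeq\min\{\delta(y)^{-1/2},\delta(y)^{-2}\}\qquad\text{for }y\in\Oext.
\end{equation}
A \emph{line source} is a function
\begin{equation}\label{eq:line}
 x\mapsto\int_0^1 \mathcal K\bigl(x-(1-s)y-sy'\bigr)\,s^k\,ds ,
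\end{equation}
where the segment $[y,y']$ lies in $\Oext$, $k\in\N_0$, and $\mathcal K$ is $G$ or a directional derivative of $G$. These integrals are elementary.

\subsection{Whitney cubes and approximation classes}
Decompose $\Omega$ into Whitney cubes $Q$, whose diameters $\ell_Q$ satisfy $\ell_Q\le\dist(Q,\Gamma)\le4\ell_Q$; see~\cite[Chapter~VI]{Ste}. For $m\in\N$ and harmonic $v\in H^1(\Omega)$, set
\begin{equation}\label{eq:eQ}
 e_Q(v):=\ell_Q^{m+3/2}\max_Q|\nabla^{m+1}v|,\qquad\text{so that}\qquad \sum_Q e_Q(v)^2\lesssim\norm{\nabla v}_\Omega^2
\end{equation}
by~\eqref{eq:interior}. Let $e_1^*\ge e_2^*\ge\dots$ be the numbers $e_Q(u)$ in decreasing order. For $s>0$, we write
\[
 u\in\A_s\qquad\text{if, for some $m\in\N$,}\qquad \sup_{i\in\N}\, i^{s+1/2}e_i^*<\infty .
\]

\begin{remark}
Let $1/q=s+1/2$. Local polynomial approximation on slightly enlarged cubes shows that $\A_s$ contains the harmonic functions in the Besov space $B^{1+3s}_{q,q}(\Omega)$. This is the scale that governs the rate $N^{-s}$ of adaptive finite elements; cf.~\cite{DD,BDDP}. We will not need this fact.
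\end{remark}

\subsection{Transversal fields}
A bounded Lipschitz field $X\colon\R^3\to\R^3$ is \emph{transversal} if $X\cdot n\ge c>0$ almost everywhere on $\Gamma$. Such a field is obtained by patching together the vertical directions of the Lipschitz charts.

\begin{lemma}\label{lem:transversal}
If $X$ is transversal, there are $c_0,t_0>0$ with $t_0\operatorname{Lip}(X)\le1/2$ such that, for $0\le t\le t_0$,
\[
 d(y-tX(y))\ge c_0t\quad\text{for }y\in\overline\Omega,\qquad
 \delta(y+tX(y))\ge c_0\,(t+\delta(y))\quad\text{for }y\notin\Omega .
\]
\end{lemma}

\begin{proof}
Near a boundary point, $\Omega=\{\psi<0\}$ with $\psi(x)=x_3-\varphi(x_1,x_2)$ in suitable coordinates, and $|\psi|\simeq\dist(\cdot,\Gamma)$. If the neighborhood is small, continuity of $X$ gives $X(y)\cdot\nabla\psi(x)\ge c/2$ for all $y$ and almost all $x$ in it. Thus $\psi$ increases at least at the rate $c/2$ in the direction $X(y)$. This proves both claims near $\Gamma$. Away from $\Gamma$, they hold once $t_0$ is small.
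\end{proof}

\subsection{Polyhedra and edge singularities}
Suppose that $\Omega$ is a Lipschitz polyhedron. We denote by $\omega_E$ the interior dihedral angle at an edge $E$ and set
\[
 \lambda_\Omega:=\min_E \pi/\omega_E>1/2 .
\]
The distances to the set of vertices and to the union of the closed edges are $r_{\rm v}$ and $r_{\rm e}$. Continuous data $g$ are \emph{facewise smooth} if they are $C^\infty$ on each closed face. They are \emph{piecewise analytic} if there is a conforming triangulation of $\Gamma$ such that, for each closed triangle $T$, $g|_T$ extends analytically to a neighborhood of $T$ in its plane.

We say that $u$ has an \emph{edge singularity of exponent} $\lambda>0$ if there are a segment $I\subset\Gamma$ and a unit vector $\nu$ with the following property. For every sufficiently large $k$, there is $t_k>0$ such that
\begin{equation}\label{eq:sing}
 d(x+t\nu)\gtrsim t\quad\text{and}\quad|\partial_\nu^ku(x+t\nu)|\gtrsim t^{\lambda-k}\qquad\text{for } x\in I \text{ and } 0<t\le t_k.
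\end{equation}
The next lemma shows that every edge carries such a singularity for suitable facewise smooth data, and also for suitable piecewise analytic data.

\begin{lemma}\label{lem:sing}
Let $x_*$ be an interior point of an edge $E$, let $\lambda=\pi/\omega_E$, and let $\zeta=re^{i\theta}$, $0<\theta<\omega_E$, be polar coordinates around $E$. For continuous $g$, the solution $u$ has an edge singularity of exponent $\lambda$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $\lambda\notin\N$, $g\ge0$, $g\not\equiv0$, and $g=0$ near $x_*$.
\item[\rm(ii)] $\lambda\in\N$ and, near $x_*$, $g=0$ for $\theta=0$ and $g=-\omega_Er^\lambda$ for $\theta=\omega_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ bisect the wedge, and let $I\subset E$ be a short segment around $x_*$. In case~(i), we use the boundary Harnack principle~\cite{JK}: the quotient of two positive harmonic functions that vanish on a piece of a Lipschitz boundary extends continuously to that piece, with positive values. Put $S:=r^\lambda\sin\lambda\theta$, and let $a(x)\ge c>0$ be the limit of $u/S$ at $x\in I$. Then $u-a(x)S=o(t^\lambda)$ on $\Omega\cap B(x,2t)$, uniformly in $x\in I$. Interior estimates give
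\[
 t^{k-\lambda}\partial_\nu^ku(x+t\nu)\to a(x)\,\lambda(\lambda-1)\cdots(\lambda-k+1)\qquad\text{uniformly as }t\to0.
\]
In case~(ii), $u-\operatorname{Im}(\zeta^\lambda\log\zeta)$ vanishes on both faces near $x_*$. Repeated reflection extends it harmonically to a neighborhood of $x_*$. Hence $u(x+t\nu)$ equals $t^\lambda\log t$ up to a smooth function, and~\eqref{eq:sing} holds for $k>\lambda$.
\end{proof}

\section{Upper bounds for point sources}\label{sec:upper}

\subsection{Error identity}
Any pair of an auxiliary potential $w$ and an equilibrated flux $\sigma$ generates a function that is harmonic in $\Omega$.

\begin{lemma}\label{lem:identity}
Let $D\supseteq\Omega$ be open, $w\in H^1(D)$, and $\sigma\in L^2(D)^3$ with $\dv\sigma=0$ in $\Omega$. Extend $\xi:=\nabla w-\sigma$ by zero and put
\begin{equation}\label{eq:v}
 v:=w-P\xi\quad\text{in }D.
\end{equation}
Then $v$ is harmonic in $\Omega$, and
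\begin{equation}\label{eq:identity}
 \norm{\nabla(w-v)}_D^2+\norm{\nabla v-\sigma}_D^2+2\norm{\nabla P\xi}_{\R^3\setminus D}^2=\norm{\nabla w-\sigma}_D^2 .
\end{equation}
\end{lemma}

\begin{proof}
In $D$, we have $\Delta v=\Delta w-\dv\xi=\dv\sigma$. By orthogonality, $\norm{\xi}_{\R^3}^2=\norm{\nabla P\xi}_{\R^3}^2+\norm{\xi-\nabla P\xi}_{\R^3}^2$. Splitting both integrals into $D$ and its complement gives~\eqref{eq:identity}.
\end{proof}

\subsection{Functional upper bound}
The following estimate is the form of the bound in~\cite{FPPS} that we need. It has the same two contributions: a flux mismatch and a lifted Dirichlet residual.

\begin{proposition}[Functional upper bound]\label{prop:functional}
In the setting of Lemma~\ref{lem:identity}, every $z\in H^1(\Omega)$ with $z=g-w$ on $\Gamma$ satisfies
\begin{equation}\label{eq:functional}
 \norm{\nabla(u-v)}_\Omega\le\norm{\nabla w-\sigma}_D+\norm{\nabla z}_\Omega .
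\end{equation}
\end{proposition}

\begin{proof}
The harmonic function $u-v$ has the same trace as $(w-v)+z$. The Dirichlet principle and~\eqref{eq:identity} give the claim.
\end{proof}

\subsection{Construction of the auxiliary potential and flux}
We extend $u$ as a potential and $\nabla u$ as a flux into a strip outside $\Omega$. The two extensions agree to any prescribed order.

\begin{proposition}\label{prop:extension}
Let $m\in\N$, and let $X$ be transversal. There are $\delta_0>0$, a compact interval $J$, and compactly supported $w\in H^1(\R^3)$ and $\sigma\in L^2(\R^3)^3$ with the following properties.
\begin{enumerate}
\item[\rm(i)] In $\Omega$, $w=u$ and $\sigma=\nabla u$.
\item[\rm(ii)] The function $f:=-\dv\sigma$ lies in $L^2(\R^3)$ and vanishes on $\{\delta<\delta_0\}$.
\item[\rm(iii)] Put $R_\beta(y):=y-\beta\delta(y)X(y)$ and $\tau:=\nabla w-\sigma$. For almost all $y$ with $0<\delta(y)<\delta_0$, we have $d(R_\beta(y))\simeq\delta(y)$ for $\beta\in J$, and
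\begin{equation}\label{eq:tau}
 |\tau(y)|\lesssim\delta(y)^m\max_{\beta\in J}|\nabla^{m+1}u(R_\beta(y))| .
\end{equation}
\end{enumerate}
In particular,
\begin{equation}\label{eq:representation}
 u=P\tau+G*f\quad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
We argue in three steps.

\textbf{Step 1.} Let $\beta_k:=4k/c_0$ for $k=1,\dots,m+2$, and let $J:=[\beta_1,\beta_{m+2}]$. Choose $\delta_0$ with $3\delta_0\beta_{m+2}\le t_0/2$, and put $U:=\{\delta<3\delta_0\}$. For $0\le\eps\le t_0/2$ and $\beta\in J$, set
\[
 R^\eps_\beta(y):=y-(\eps+\beta\delta(y))X(y).
\]
Apply Lemma~\ref{lem:transversal} at a point of $\overline\Omega$ nearest to $y$. This gives
\begin{equation}\label{eq:depth}
 d(R_\beta^\eps(y))\ge c_0(\eps+\beta\delta(y))-2\delta(y)\ge c_0\eps+2\delta(y)\qquad\text{for }y\in U.
\end{equation}
For $y\in U\setminus\Omega$, it follows that $d(R^\eps_\beta(y))\simeq|R^\eps_\beta(y)-y|\simeq\eps+\delta(y)$.

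Choose weights $\gamma_k$ such that $\sum_k\gamma_kp(\beta_k)=p(0)$ for all polynomials $p$ of degree at most $m+1$. With the adjugate matrix $\adj$, define on $U$
\[
 w^\eps:=\sum_k\gamma_k\,u\circ R^\eps_{\beta_k},\qquad
 \sigma^\eps:=\sum_k\gamma_k\,\adj(DR^\eps_{\beta_k})\,(\nabla u)\circ R^\eps_{\beta_k}.
\]
In $\Omega$, we have $w^0=u$ and $\sigma^0=\nabla u$.

\textbf{Step 2.} We show that $w^0\in H^1(U)$, $\sigma^0\in L^2(U)^3$, and $\dv\sigma^0=0$ in $U$. For $\eps>0$, the Lipschitz map $R=R_{\beta_k}^\eps$ sends $U$ into a compact subset of $\Omega$ by~\eqref{eq:depth}. Hence $w^\eps$ is Lipschitz. The Piola identity
\[
 \dv\bigl(\adj(DR)\,(\nabla u)\circ R\bigr)=\det(DR)\,(\Delta u)\circ R=0
\]
extends to Lipschitz maps by mollification, so $\dv\sigma^\eps=0$.

Let $h$ be $u$ or a first derivative of $u$. On $\Omega$, the map $R$ is uniformly bi-Lipschitz, so $\norm{h\circ R}_\Omega\lesssim\norm{h}_\Omega$. For $y\in U\setminus\Omega$, the mean value property gives
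\[
 |h(R(y))|^2\lesssim\int_{\{x\in\Omega\,:\,|x-y|\le Cd(x)\}}d(x)^{-3}|h(x)|^2\,dx .
\]
Integration in $y$ yields $\norm{h\circ R}_{U\setminus\Omega}\lesssim\norm{h}_\Omega$. Thus $w^\eps$ and $\sigma^\eps$ are bounded in $H^1(U)$ and $L^2(U)^3$. As $\eps\to0$, they converge almost everywhere, hence weakly, to $w^0$ and $\sigma^0$.

\textbf{Step 3.} For almost all $y\in U\setminus\overline\Omega$, we have $DR_\beta(y)=\mathrm{Id}+\beta A(y)$ with a bounded matrix $A(y)$. Therefore,
\[
 (\nabla w^0-\sigma^0)(y)=\sum_k\gamma_kM(\beta_k)\,\nabla u(R_{\beta_k}(y)),\qquad M(\beta):=(\mathrm{Id}+\beta A)^{\top}-\adj(\mathrm{Id}+\beta A).
\]
The polynomial $M$ has degree at most two, and $M(0)=0$. Let $p$ be the Taylor polynomial of degree $m-1$ of $\beta\mapsto\nabla u(R_\beta(y))$ at $\beta_1$. Then $\sum_k\gamma_kM(\beta_k)p(\beta_k)=M(0)p(0)=0$. Only the Taylor remainder contributes, and it is bounded by the right-hand side of~\eqref{eq:tau}.

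Finally, take a Lipschitz cut-off $\chi$ with $\chi=1$ on $\{\delta\le\delta_0\}$ and $\chi=0$ on $\{\delta\ge2\delta_0\}$. Then $w:=\chi w^0$ and $\sigma:=\chi\sigma^0$ satisfy (i)--(iii) with $f=-\nabla\chi\cdot\sigma^0$. Since $w=P\nabla w=P\tau+P\sigma$ and $P\sigma=G*f$, we obtain~\eqref{eq:representation}.
\end{proof}

\subsection{Local auxiliary problems}
We now replace one piece of~\eqref{eq:representation} by point sources. The defect is again the potential of a local flux. This is why the defects of different pieces will add in squares.

\begin{lemma}\label{lem:local}
Let $B$ be a ball of radius $r$ and $p\in\N$. There are $(p+1)(2p+1)$ points $y_j\in\partial(2B)$ with the following property. For all $\tau\in L^2(B)^3$ and $f\in L^2(B)$, extended by zero, there are $a_j\in\R$ and $\tau'\in L^2(4B)^3$, extended by zero, such that
\[
 P\tau+G*f=\sum_ja_jG(\cdot-y_j)+P\tau'\qquad\text{outside }4B.
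\]
With $b:=\norm{\tau}_B+r\norm{f}_B$ and absolute constants, they satisfy
\[
 \sum_j|a_j|\lesssim r^{1/2}b\qquad\text{and}\qquad\norm{\tau'}_{4B}\lesssim(2/3)^p\,b .
\]
\end{lemma}

\begin{proof}
By scaling, let $B$ be the unit ball. Take the nodes $y_j$ and the positive weights $\mu_j$ of the product Gauss rule on $\partial(2B)$ that is exact for polynomials of degree $2p$. Put $\Lambda(H):=\int_B(\tau\cdot\nabla H+fH)$. Poisson's formula gives $|\Lambda(H)|\lesssim b\norm{H}_{\partial(2B)}$ for $H$ harmonic near $\overline{2B}$. On the harmonic polynomials of degree at most $p$, the functional $\Lambda$ is thus represented in $L^2(\partial(2B))$ by one such polynomial $H_\Lambda$, with $\norm{H_\Lambda}_{\partial(2B)}\lesssim b$. Set $a_j:=\mu_jH_\Lambda(y_j)$. Then $\sum_j|a_j|\lesssim b$, and $\sum_ja_jH(y_j)=\Lambda(H)$ for all these polynomials $H$.

For $|x|\ge3$, the defect is $\rho(x):=\Lambda(G(x-\cdot))-\sum_ja_jG(x-y_j)$. Expand $G(x-y)$ in solid harmonics in $y$. The terms of degree at most $p$ cancel, and hence
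\[
 |\rho(x)|\lesssim b\,|x|^{-1}(2/|x|)^{p+1}.
\]
Let $\chi$ be smooth with $\chi=0$ for $|x|\le13/4$ and $\chi=1$ for $|x|\ge15/4$. Then $\Delta(\chi\rho)$ is supported in $4B$ and bounded by $C(2/3)^pb$. Its integral vanishes, since $\nabla\rho=O(|x|^{-3})$. So the Neumann problem
\[
 \Delta\psi=\Delta(\chi\rho)\quad\text{in }4B,\qquad\partial_n\psi=0\quad\text{on }\partial(4B)
\]
is solvable, and $\tau':=\nabla\psi$ obeys the stated bound. Both $P\tau'$ and $\chi\rho$ lie in $\dot H^1$ and have the same Laplacian. Hence they coincide.
\end{proof}

\subsection{Convergence rates}

\begin{theorem}[Direct estimate]\label{thm:direct}
Let $\Omega$ be a bounded Lipschitz domain and $u\in\A_s$. Then there are $u_N\in\MM_N$ with
\[
 \norm{\nabla(u-u_N)}_\Omega\lesssim N^{-s}\qquad\text{and}\qquad[u_N]\lesssim N^{1/2}.
\]
If $s>1/2$, then even $[u_N]\lesssim1$.
\end{theorem}

\begin{proof}
Take $m$ from the definition of $\A_s$, and take $w,\tau,f$ from Proposition~\ref{prop:extension}.

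\textbf{Step 1.} Fix a large ball that contains the supports of $\tau$ and $f$. Cover its intersection with $\Oext$ by balls $B_i=B(x_i,r_i)$ with $r_i=\delta(x_i)/8$, such that the balls $\frac15B_i$ are disjoint. Then the balls $4B_i$ lie in $\Oext$ and have bounded overlap. Choose a measurable partition subordinate to the cover. It splits $\tau=\sum_i\tau_i$ and $f=\sum_if_i$. Put $b_i:=\norm{\tau_i}_{B_i}+r_i\norm{f_i}_{B_i}$.

Only finitely many balls meet $\{\delta\ge\delta_0\}$, and we list them first. For the others, $f_i=0$, and~\eqref{eq:tau} gives
\[
 b_i\lesssim\max\{e_Q(u):\ \ell_Q\simeq r_i,\ \dist(Q,B_i)\lesssim r_i\}.
\]
Each cube occurs here for a bounded number of indices $i$. We can therefore number the balls such that $b_i\lesssim i^{-s-1/2}$.

\textbf{Step 2.} Let $K$ be so large that $f_i=0$ for $i>K$. For $i\le K$, apply Lemma~\ref{lem:local} to $\tau_i,f_i$ with
\[
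 p_i:=\lceil3(s+1/2)\log(2K/i)\rceil,\qquad\text{so that}\qquad\norm{\tau_i'}_{4B_i}\lesssim(i/K)^{s+1/2}b_i\lesssim K^{-s-1/2}.
\]
Let $v$ be the sum of all resulting point sources. Their number is at most a constant times $\sum_{i\le K}\log^2(2K/i)\lesssim K$. By~\eqref{eq:representation},
\[
 v=w-P\xi\quad\text{in }\Omega,\qquad\text{where}\qquad\xi:=\sum_{i\le K}\tau_i'+\sum_{i>K}\tau_i .
\]
Since $\xi=0$ in $\Omega$, Proposition~\ref{prop:functional} applies with $D=\R^3$, the flux $\nabla w-\xi$, and $z=0$. Bounded overlap gives
\[
 \norm{\nabla(u-v)}_\Omega^2\le\norm{\xi}_{\R^3}^2\lesssim K\cdot K^{-2s-1}+\sum_{i>K}i^{-2s-1}\lesssim K^{-2s}.
\]
Moreover,~\eqref{eq:Gnorm} and Lemma~\ref{lem:local} give $[v]\lesssim\sum_{i\le K}b_i\lesssim\sum_{i\le K}i^{-s-1/2}$. For large $N$, choose $K\simeq N$ such that $v\in\MM_N$, and put $u_N:=v$. For the remaining $N$, put $u_N:=0$.
\end{proof}

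The first of two consequences concerns polyhedra.

\begin{corollary}\label{cor:poly}
Let $\Omega$ be a Lipschitz polyhedron, let $g$ be facewise smooth, and let $1/2<s<\lambda_\Omega$. Then there are $u_N\in\MM_N$ with $\norm{\nabla(u-u_N)}_\Omega\lesssim N^{-s}$ and $[u_N]\lesssim1$. The positions of the sources depend only on $\Omega$, $s$, and $N$.
\end{corollary}

\begin{proof}
Fix a noninteger $\gamma$ with $s<\gamma<\lambda_\Omega$, and an integer $m>3\gamma$.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:regularity}
 |\nabla^{m+1}u|\lesssim(r_{\rm e}/r_{\rm v})^\gamma\,r_{\rm e}^{-m-1}\quad\text{in }\Omega.
\end{equation}
Let $x\in\Omega$. If $r_{\rm e}(x)\ge c\,r_{\rm v}(x)$, this follows from $|u|\le\max|g|$ and the Schauder estimate on a ball around $x$ of radius $\simeq r_{\rm e}(x)$ that meets at most one face. Otherwise, and for small $c$, let $x_0$ be the nearest edge point. In a ball around $x_0$ of radius $\simeq r_{\rm v}(x)$, the domain is a wedge of some angle $\omega$. Rescale this ball to the unit ball with $x_0=0$. The rescaled data remain uniformly smooth.

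Let $k:=\lfloor\gamma\rfloor$. The function $r^{\pi/\omega}\sin(\pi\theta/\omega)$ is positive in the wedge. So the first Dirichlet eigenvalue of the spherical section of the wedge is $\frac\pi\omega(\frac\pi\omega+1)$. Since $k<\pi/\omega$, no nonzero harmonic polynomial of degree at most $k$ vanishes on both faces. These polynomials form a space of dimension $(k+1)^2$. So do the pairs of polynomials of degree at most $k$ on the two faces that agree on the edge. Hence there is a harmonic polynomial $H$ of degree at most $k$, with bounded coefficients, whose traces are the Taylor polynomials of $g$ at $0$.

Because $\gamma(\gamma+1)$ lies below the first eigenvalue, there is a bounded solution $\varphi\ge1$ of $-\Delta_{\mathbb S^2}\varphi=\gamma(\gamma+1)\varphi$ on the spherical section with boundary values $1$. The function $|y|^\gamma\varphi(y/|y|)$ is harmonic. A multiple of it dominates $|u-H|$ on the faces and on the unit sphere. The maximum principle gives $|(u-H)(y)|\lesssim|y|^\gamma$. The Schauder estimate for $u-H$ on a ball around $x$ of radius $\simeq|x|$ now proves~\eqref{eq:regularity}.

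\textbf{Step 2.} Group the Whitney cubes according to $r_{\rm v}\simeq2^{-i}$, $r_{\rm e}\simeq2^{-i-j}$, and $\ell_Q\simeq2^{-i-j-l}$, with $i,j,l\in\N_0$. By comparison of volumes, a group contains at most $C2^j8^l$ cubes. For these,~\eqref{eq:regularity} gives
\[
 e_Q(u)\lesssim2^{-i/2}\,2^{-j(\gamma+1/2)}\,2^{-l(m+3/2)}.
\]
With $1/q=s+1/2$, we have $q(\gamma+1/2)>1$ and $q(m+3/2)>3$. So the right-hand side, indexed by $Q$, lies in $\ell^q$, and $u\in\A_s$. This majorant does not depend on $g$, and we use it to number the balls in the proof of Theorem~\ref{thm:direct}.
\end{proof}

The second consequence concerns isolated singularities. Its hypothesis corresponds to the continuation assumption of~\cite{GT}.

\begin{corollary}\label{cor:isolated}
Let $Z\subset\Gamma$ be finite and nonempty. Let $\Omega'\supseteq\Omega$ be a bounded Lipschitz domain with $\delta\gtrsim\dist(\cdot,Z)$ outside $\Omega'$. Suppose that $u$ extends harmonically to $\Omega'$, with $\norm{\nabla u}_{\Omega'\cap\{\dist(\cdot,Z)<r\}}\lesssim r^\alpha$ for some $\alpha>0$ and all $r>0$. Then there are $b>0$ and $u_N\in\MM_N$ with $\norm{\nabla(u-u_N)}_\Omega\lesssim\exp(-bN^{1/3})$.
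\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:extension} on $\Omega'$, but split $\tau$ and $f$ with the balls $B_i$ belonging to $\Omega$. Let $p$ be large. By~\eqref{eq:tau} and~\eqref{eq:interior}, the norm of $\tau$ on $\{\dist(\cdot,Z)<2^{-p}\}$ is at most $C2^{-\alpha p}$. On the supports of $\tau$ and $f$, we have $\delta\simeq\dist(\cdot,Z)$. Hence the rest of these supports meets only $O(p)$ balls. Apply Lemma~\ref{lem:local} with degree $p$ on each of them, and continue as in Step~2 of the proof of Theorem~\ref{thm:direct}. This uses $O(p^3)$ sources, and the error is at most $C(2^{-\alpha p}+(2/3)^p)$.
\end{proof}

\begin{remark}\label{rem:ls}
Once the positions are fixed, the coefficients can be found without knowing $u$. For harmonic $v\in H^1(\Omega)$, we have $\norm{\nabla(u-v)}_\Omega\simeq|g-v|_{H^{1/2}(\Gamma)}$. The least-squares fit to $g$ in this seminorm thus inherits every upper bound for the error proved in this paper.
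\end{remark}

\section{Lower bounds for point sources}\label{sec:lower}

\subsection{Moderate coefficients}
Theorem~\ref{thm:direct} has a converse, up to an arbitrarily small loss in the exponent. The positions of the sources are arbitrary.

\begin{theorem}[Inverse estimate]\label{thm:inverse}
Let $\Omega$ be a bounded Lipschitz domain, and let $u_N\in\MM_N$ be moderate.
\begin{enumerate}
\item[\rm(i)] If $\norm{\nabla(u-u_N)}_\Omega\lesssim N^{-s}$, then $u\in\A_{s'}$ for all $0<s'<s$.
\item[\rm(ii)] If $u$ has an edge singularity of exponent $\lambda$ and $s>\lambda$, then $\norm{\nabla(u-u_N)}_\Omega\ge N^{-s}$ for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $[u_N]\lesssim N^\kappa$ and $\eps>0$. Choose $m>3(\kappa+s)/\eps$.

\textbf{Step 1.} Consider one normalized source $G_y:=G(\cdot-y)/\norm{\nabla G(\cdot-y)}_\Omega$. Put $\delta_y:=\min\{\delta(y),1\}$ and $D_Q:=\min\{\dist(y,Q),1\}$. Then $D_Q\gtrsim\max\{\delta_y,\ell_Q\}$, and~\eqref{eq:Gnorm} gives
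\[
 e_Q(G_y)\lesssim(\delta_y/D_Q)^{1/2}(\ell_Q/D_Q)^{m+3/2}.
\]
Group the cubes according to $D_Q\simeq2^i\delta_y$ and $\ell_Q\simeq2^{-j}D_Q$, with $i,j\in\N_0$. A group has at most $C8^j$ members and contributes at most $C2^{-i}2^{-2mj}$ to $\sum_Qe_Q(G_y)^2$. Given $L\ge2$, remove the groups with $2^i\le L^2$ and $2^{mj}\le L$. These contain at most $CL^{3/m}\log L$ cubes. On the other cubes, the $\ell^2$-norm of $e_Q(G_y)$ is at most $C/L$.

\textbf{Step 2.} Do this for all sources of $u_N$, with $L=N^{\kappa+s}$. For large $N$, at most $N^{1+\eps}$ cubes are removed. On the other cubes, use $e_Q(u)\le e_Q(u-u_N)+e_Q(u_N)$ and~\eqref{eq:eQ}. This gives
\begin{equation}\label{eq:tail}
 \Bigl(\sum_{i>N^{1+\eps}}(e_i^*)^2\Bigr)^{1/2}\lesssim\norm{\nabla(u-u_N)}_\Omega+N^{-s}.
\end{equation}
In case~(i), monotonicity of $e_i^*$ yields $e_i^*\lesssim i^{-1/2-s/(1+\eps)}$, as required.

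\textbf{Step 3.} In case~(ii), choose $\eps$ with $\lambda(1+\eps)<s$. Enlarge $m$ so that~\eqref{eq:sing} holds for $k=m+1$. For small $t$, the segment $I+t\nu$ meets at least $c/t$ Whitney cubes. Each of them has $\ell_Q\simeq t$ and $e_Q(u)\gtrsim t^{\lambda+1/2}$. Hence $e_i^*\gtrsim i^{-\lambda-1/2}$, and the left-hand side of~\eqref{eq:tail} is at least $cN^{-\lambda(1+\eps)}$. The claim follows.
\end{proof}

Together with Theorem~\ref{thm:direct}, Corollary~\ref{cor:poly}, and Lemma~\ref{lem:sing}, this identifies the optimal exponent.

\begin{corollary}\label{cor:sharp}
Let $s^*(u)$ be the supremum of all $s\ge0$ for which some moderate sequence satisfies $\norm{\nabla(u-u_N)}_\Omega\lesssim N^{-s}$. Then $s^*(u)=\sup(\{0\}\cup\{s>0:u\in\A_s\})$. On a Lipschitz polyhedron, the minimum of $s^*(u)$ over all facewise smooth data equals $\lambda_\Omega$.\qed
\end{corollary}

\subsection{Arbitrary coefficients}
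Huge coefficients allow clusters of sources to imitate multipoles of high order. The argument above does not cover them. Still, they cannot produce superalgebraic convergence.

\begin{theorem}[No lightning convergence at edges]\label{thm:nolightning}
Let $u$ have an edge singularity of exponent $\lambda$. Then, for all sufficiently large $N$,
\[
 \inf_{v\in\MM_N}\norm{\nabla(u-v)}_\Omega\gtrsim N^{-11(\lambda+1/2)}.
\]
\end{theorem}

The proof rests on the next lemma. It says that, on a ball free of sources, a sum of $N$ sources behaves like a polynomial of degree $O(N^3)$, whatever its coefficients are.

\begin{lemma}\label{lem:remez}
Let $k\in\N$ and $|\nu|=1$. Let $v\in\MM_N$ have no source in $B(x,\varrho)$, and put $F(t):=\partial_\nu^kv(x+t\nu)$. There are $C_k\ge1$, depending only on $k$, and an absolute constant $C$ such that
\[
 \max_{[0,b]}|F|\le C\max_{[a,b]}|F|,\qquad\text{where}\quad K:=C_kN^3,\quad b:=\frac{\varrho}{4K},\quad a:=\frac{b}{4K^2}.
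\]
\end{lemma}

\begin{proof}
Suppose that $h$ is holomorphic and has no zeros near a circle $|t|=R$. Let $\var(h)$ be the total variation of $\arg h$ along this circle. Then $\var(h_1h_2)\le\var(h_1)+\var(h_2)$ and $\var(1/h)=\var(h)$. A polynomial of degree $l$ has variation at most $2\pi l$.

\textbf{Step 1.} If also $h'$ has no zeros on the circle, then
\begin{equation}\label{eq:rolle}
 \var(h)\le\var(h')+2\pi;
\end{equation}
see~\cite{KY}. We recall the proof. Let $\gamma(\theta):=h(Re^{i\theta})$, and let $\alpha$ and $\beta$ be continuous arguments of $\gamma$ and $\gamma'$. Then $\alpha'=|\gamma'/\gamma|\sin(\beta-\alpha)$. The periodic function $\dist(\beta-\alpha,2\pi\mathbb Z)$ therefore has the derivative $\operatorname{sign}(\alpha')(\beta'-\alpha')$ almost everywhere. Integration gives $\int|\alpha'|\le\int|\beta'|$. Since $\beta=\arg h'+\theta+\pi/2$, this proves~\eqref{eq:rolle}.

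\textbf{Step 2.} The polynomial $q_j(t):=t^2+2t\,\nu\cdot(x-y_j)+|x-y_j|^2$ has both roots on $|t|=|x-y_j|\ge\varrho$. So $f_j:=(q_j^{-1/2})^{(k)}$ is holomorphic for $|t|<\varrho$. We may assume $F\not\equiv0$. After renumbering, $F=\sum_{j=1}^M\alpha_jf_j$ with $M\le N$, linearly independent $f_j$, and $\alpha_M\ne0$. Consider the Wronskians
\[
 W_l:=W(f_1,\dots,f_l)\quad(l\le M),\qquad F_l:=W(f_1,\dots,f_l,F)\quad(l<M).
\]
Here $W_0=1$, $F_0=F$, and $F_{M-1}=\alpha_MW_M$. By linear independence and analyticity, none of them vanishes identically. Fix $R\in(\varrho/2,\varrho)$ such that none of them has a zero on $|t|=R$.

The derivative $f_j^{(i)}$ is $q_j^{-k-i-1/2}$ times a polynomial of degree at most $k+i$. Hence $W_l$ is $\prod_{j\le l}q_j^{1/2-k-l}$ times a polynomial of degree at most $l(k+2l)$. It follows that $\var(W_l)\le8\pi l(k+l)$. For $1\le l<M$, Jacobi's identity reads
\[
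 (F_{l-1}/W_l)'=W_{l-1}F_l/W_l^2 .
\]
With~\eqref{eq:rolle}, it gives
\[
 \var(F_{l-1})\le\var(F_l)+\var(W_{l-1})+3\var(W_l)+2\pi .
\]
Summation over $l$ shows $\var(F)\le K=C_kN^3$ for a suitable $C_k$.

\textbf{Step 3.} Write $F=\Pi e^h$ on $|t|\le R$, where $h$ is holomorphic and the polynomial $\Pi$ has exactly the zeros of $F$ in this disc. The argument principle gives $\deg\Pi\le K/(2\pi)$. Hence $\operatorname{Im}h$ varies by at most $2K$ on the circle, and thus on the disc. The gradient estimate for harmonic functions yields $|h'|\le CK/\varrho$ for $|t|\le\varrho/4$. Consequently, $|e^{h}|\simeq|e^{h(0)}|$ on $[0,b]$, with absolute constants.

By Markov's inequality, $\max_{[0,b]}|\Pi'|\le2K^2b^{-1}\max_{[0,b]}|\Pi|$. The choice of $a$ now gives
\[
 \max_{[0,b]}|\Pi|\le\max_{[a,b]}|\Pi|+\tfrac12\max_{[0,b]}|\Pi|,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolightning}]
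Fix $k>11\lambda+5$ such that~\eqref{eq:sing} holds. Let $v\in\MM_N$ and $\eps:=\norm{\nabla(u-v)}_\Omega$. We may assume $\eps\le1$. The balls of radius $\varrho:=|I|/(4N)$ around the sources cannot cover $I$. Choose $x\in I$ outside of them and apply Lemma~\ref{lem:remez}, in which $a\simeq N^{-10}$. For large $N$,~\eqref{eq:interior} and $\norm{\nabla v}_\Omega\lesssim1$ give
\[
 \max_{[0,b]}|F|\lesssim\max_{[a,b]}|F|\lesssim a^{-k-1/2}\simeq N^{10k+5}.
\]
Let $t:=N^{-11}$. Then~\eqref{eq:sing}, and~\eqref{eq:interior} applied to $u-v$, yield
\[
 N^{11(k-\lambda)}\lesssim|\partial_\nu^ku(x+t\nu)|\lesssim N^{10k+5}+\eps\,N^{11(k+1/2)}.
\]
Since $11(k-\lambda)>10k+5$, the first term on the right is absorbed for large $N$. What remains is the asserted bound for $\eps$.
\end{proof}

\section{Exponential convergence with line sources}\label{sec:lines}

\subsection{Convergence theorem}
Point sources fail because $N$ of them leave some point of the edge at distance $\gtrsim1/N$ from all sources. A segment can stay exponentially close to a whole piece of the edge.

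\begin{theorem}[Lightning convergence on polyhedra]\label{thm:lines}
Let $\Omega$ be a Lipschitz polyhedron, and let $g$ be piecewise analytic. There is $b>0$ such that, for every $N$, some linear combination $u_N$ of at most $N$ line sources~\eqref{eq:line} satisfies
\[
 \norm{\nabla(u-u_N)}_\Omega\lesssim\exp(-bN^{1/4}).
\]
\end{theorem}

\begin{proof}
Here, edges, vertices, $r_{\rm e}$, and $r_{\rm v}$ refer to the triangulation on which $g$ is analytic. Since $g$ is Lipschitz, $u\in C^\alpha(\overline\Omega)$ for some $0<\alpha<1$. We proceed in four steps.

\textbf{Step 1 (continuation across the faces).} There is $c_1>0$ with $\dist(x,T')\ge c_1\dist(x,\partial T)$ for all triangles $T\ne T'$ and all $x\in T$. Consider the bipyramids
\[
 K_T(\eta):=\{x+hn_T:\ x\in T,\ |h|\le\eta\dist(x,\partial T)\},
\]
and let $\eta\le c_1/6$. For $y=x+hn_T\in K_T(2\eta)$ and $y'=x'+h'n_{T'}\in K_{T'}(2\eta)$ with $T\neq T'$, we have $|h|,|h'|\le|x-x'|/3$. Hence
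\begin{equation}\label{eq:foot}
 |x-x'|\le3|y-y'|.
\end{equation}
So different bipyramids meet only on the edges, and $\dist(y,\Gamma)=|h|$.

For small $\eta$, the series $H_T(x+hn_T):=\sum_{k\ge0}h^{2k}(-\Delta_T)^kg(x)/(2k)!$, with the planar Laplacian $\Delta_T$, defines a harmonic function near $K_T(2\eta)$. Let $y^*$ be the mirror image of $y$ in the plane of $T$. By Schwarz reflection, the formula
\begin{equation}\label{eq:reflection}
 u(y):=2H_T(y)-u(y^*)
\end{equation}
continues $u$ harmonically into the exterior half of $K_T(2\eta)$.

Let $\Omega'$ be the union of $\Omega$ and the interiors of all $K_T(\eta)$. Its boundary $\Sigma$ consists of three flat triangles above each $T$, which we call \emph{flaps}. Each flap has one edge of $T$ as its base. Around each $y\in\overline{\Omega'}$ off the edges, $u$ is harmonic on a ball of radius $c\,r_{\rm e}(y)$, with oscillation at most $Cr_{\rm e}(y)^\alpha$. Therefore,
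\begin{equation}\label{eq:holder}
 |\nabla u|\lesssim r_{\rm e}^{\alpha-1}\quad\text{and}\quad|\nabla^2u|\lesssim r_{\rm e}^{\alpha-2}\qquad\text{on }\overline{\Omega'}\text{, off the edges}.
\end{equation}

\textbf{Step 2 (regularity along the edges).} Parametrize a flap with base $E=[A_0,A_1]$ and apex $A_2$ by
\[
 y(s,t):=(1-t)\bigl((1-s)A_0+sA_1\bigr)+tA_2,\qquad0<s,t<1 .
\]
At $y=y(s,t)$, we have $\delta(y)=d(y^*)\simeq r_{\rm e}(y)\simeq t$ and $r_{\rm v}(y)\gtrsim\min\{s,1-s\}$. Let $\partial_E$ be the derivative in the direction of $E$. We claim that
\begin{equation}\label{eq:analytic}
 |\partial_E^ku(y)|+|\partial_E^k\nabla u(y)|\le C^{k+1}k!\;t^{-3}\,r_{\rm v}(y)^{-k}\qquad\text{for all }k\in\N_0.
\end{equation}
By~\eqref{eq:reflection}, it suffices to bound the same derivatives at $y^*\in\Omega$. If $t\ge c\,r_{\rm v}(y)$, the interior estimates for bounded harmonic functions do this.

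Otherwise, and for small $c$, there is a ball $B$ around $y(s,0)$ of radius $R\simeq r_{\rm v}(y)$ that meets only the two triangles at $E$, with $y^*\in\frac14B$. Use cylindrical coordinates $(r,\theta,x_3)$ in this wedge of angle $\omega$. Let $g_1,g_2$ be the data on its faces, and put
\[
 \widetilde g:=(1-\theta/\omega)\,g_1(r,x_3)+(\theta/\omega)\,g_2(r,x_3).
\]
Rescale to $R=1$. Since $g_1=g_2$ on $E$, we have $|\partial_E^j\widetilde g|+|\nabla\partial_E^j\widetilde g|\le C^{j+1}j!$. The function $u_0:=u-\widetilde g$ vanishes on both faces and solves $\Delta u_0=-\dv\nabla\widetilde g$. The wedge is invariant under translations along $E$. So Caccioppoli's inequality for difference quotients gives, inductively in $j$,
\[
 \norm{\nabla\partial_E^ju_0}_{\Omega\cap\vartheta B}\le Ch^{-1}\norm{\partial_E^ju_0}_{\Omega\cap(\vartheta+h)B}+C^{j+1}j!\qquad\text{for }\tfrac12\le\vartheta<\vartheta+h\le1 .
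\]
For $k\ge1$, chain these estimates for $j=0,\dots,k-1$ with $h=1/(2k)$. Since $k^k\le e^kk!$, this yields $\norm{\partial_E^ku}_{\Omega\cap\frac12B}\le C^{k+1}k!$, which also holds for $k=0$. Now undo the scaling and apply interior estimates to $\partial_E^ku$ on a ball of radius $\simeq t$ around $y^*$. This costs at most a factor $Ct^{-5/2}$ and proves~\eqref{eq:analytic}.

\textbf{Step 3 (detaching the sources).} The surface $\Sigma$ still touches $\overline\Omega$ along the edges. Interpolate a transversal field affinely on each triangle $T$. The interpolant $X$ still satisfies $X\cdot n_T\ge c$ on $T$. Put $X(x+hn_T):=X(x)$ on $K_T(\eta)$. By~\eqref{eq:foot}, this field is Lipschitz, and we extend it to a transversal field on $\R^3$.

For small $\eps>0$, the map $\Phi:=\mathrm{id}+\eps X$ is a bi-Lipschitz bijection of $\R^3$ that is affine on each flap. Lemma~\ref{lem:transversal} gives
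\begin{equation}\label{eq:Y}
 \delta(Y(s,t))\gtrsim\eps+t\qquad\text{for }Y(s,t):=\Phi(y(s,t)).
\end{equation}
In particular, $\Phi(\Sigma)$ never meets $\Omega$ while $\eps$ increases from $0$. Hence $D:=\Phi(\Omega')$ contains $\Omega$. On $D$, define the auxiliary potential and flux
\[
 w:=u\circ\Phi^{-1},\qquad\sigma:=\Bigl(\frac{D\Phi\,\nabla u}{\det D\Phi}\Bigr)\circ\Phi^{-1}.
\]
For smooth $\psi$, a change of variables and Green's formula give
\begin{equation}\label{eq:piola}
 \int_D\sigma\cdot\nabla\psi=\int_{\Omega'}\nabla u\cdot\nabla(\psi\circ\Phi)=\int_\Sigma\partial_nu\;\psi\circ\Phi .
\end{equation}
The edges do not contribute: by~\eqref{eq:holder}, cutting off $\{r_{\rm e}<r\}$ causes an error $O(r^\alpha)$. In particular, $\dv\sigma=0$ in $D$. Let $v$ be the function~\eqref{eq:v}. By~\eqref{eq:piola} and Green's formula for $w$, justified by the same cut-off,
\begin{equation}\label{eq:layers}
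 v(x)=\int_\Sigma G(x-\Phi(y))\,\partial_nu(y)\,dy-\int_{\Phi(\Sigma)}\partial_{n(y)}G(x-y)\,w(y)\,dy\qquad\text{for }x\in\Omega.
\end{equation}

We apply Proposition~\ref{prop:functional} with $z=u-w$. Since $D\Phi=\mathrm{Id}+O(\eps)$, we have $\norm{\nabla w-\sigma}_D\lesssim\eps$. Where $r_{\rm e}\ge\sqrt\eps$, the bounds~\eqref{eq:holder} give $|\nabla z|\lesssim\eps\,r_{\rm e}^{\alpha-2}\le\eps^{\alpha/2}$. On $\Omega\cap\{r_{\rm e}<\sqrt\eps\}$, they bound the $L^2$-norms of both $\nabla u$ and $\nabla w$ by $C\eps^{\alpha/2}$. Thus,
\begin{equation}\label{eq:detached}
 \norm{\nabla(u-v)}_\Omega\lesssim\eps^{\alpha/2}.
\end{equation}

\textbf{Step 4 (passage to line sources).} By~\eqref{eq:layers}, $v$ is a sum of a fixed number of integrals
\[
 \int_0^1\!\!\int_0^1\mathcal K(x-Y(s,t))\,\phi(s,t)\,ds\,dt .
\]
Here, $\mathcal K$ is $G$ or a directional derivative of $G$. The density $\phi$ is a bounded constant times $(1-t)\,\partial_nu(y(s,t))$ or $(1-t)\,u(y(s,t))$. By~\eqref{eq:holder},~\eqref{eq:analytic}, and~\eqref{eq:Y}, we have $|\phi|\lesssim t^{\alpha-1}$ and
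\begin{equation}\label{eq:bounds}
 |\partial_s^k\phi|\le\frac{C^{k+1}k!}{t^3\min\{s,1-s\}^k},\qquad
 |\partial_t^k\nabla_x\mathcal K(x-Y(s,t))|\le\frac{C^{k+1}k!}{\eps^3\,t^k}\qquad\text{for }x\in\Omega .
\end{equation}
Let $\eps=2^{-j}$ with large $j$, and put $L:=\lceil4j/\alpha\rceil$ and $p:=4L$. We modify each integral in three ways and bound the change of its gradient uniformly in $x\in\Omega$.

First, discard the part where $\min\{s,1-s,t\}<2^{-L}$. The change is at most $C\eps^{-3}2^{-\alpha L}\le C\eps$. Split the remaining square into $O(L^2)$ rectangles $I_1\times I_2$ on which $|I_1|\le c\min\{s,1-s\}$ and $|I_2|\le ct$. We take $c:=1/(2C)$ with $C$ from~\eqref{eq:bounds}.

Second, on each rectangle, interpolate the kernel in the variable $t$ at $p$ interior points $t_i\in I_2$. By~\eqref{eq:bounds} and the integrability of $\phi$, the change is at most $C\eps^{-3}2^{-p}\le C\eps$. The $x$-gradient of the interpolated kernel is still bounded by $C\eps^{-3}$.

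Third, replace $\phi$ by its Taylor polynomial in $s$ of degree $p-1$ at the midpoint of $I_1$. The change is at most $C\eps^{-3}2^{3L}2^{-p}\le C\eps$.

After integration in $t$, each rectangle contributes a linear combination of the $p^2$ functions
\[
 x\mapsto\int_{I_1}\mathcal K(x-Y(s,t_i))\,(s-\min I_1)^k\,ds,\qquad1\le i\le p,\quad0\le k<p.
\]
Since $Y(\cdot,t_i)$ is affine, these are multiples of line sources. Their total number is $O(L^2p^2)=O(j^4)$. By~\eqref{eq:detached}, the error is $O(2^{-\alpha j/2})$. The choice $j\simeq N^{1/4}$ proves the theorem.
\end{proof}

\subsection{Example (L-shaped prism)}
Let $\Omega:=\bigl((-1,1)^2\setminus([0,1]\times[-1,0])\bigr)\times(0,1)$. With the modified Bessel function $I_{2/3}$, consider
\[
 u=I_{2/3}(\pi r)\,\sin(2\theta/3)\,\sin(\pi x_3).
\]
The data are nonnegative, analytic on each closed face, and zero on the two faces at the reentrant edge. By Lemma~\ref{lem:sing}, $u$ has an edge singularity of exponent $\lambda_\Omega=2/3$. Moderate point sources attain the error $O(N^{-s})$ for every $s<2/3$ and for no $s>2/3$. With arbitrary positions and coefficients, the error of $N$ point sources stays above $N^{-13}$ for large $N$. With $N$ line sources, it is $O(\exp(-bN^{1/4}))$.

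\end{document}
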